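\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\xra}{\xrightarrow}

\title[Finitely Presented Yoneda Algebras]{Transcendental Poincar\'e Series of Local Rings with Finitely Presented Yoneda Algebras}
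\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roos showed that the Yoneda algebra of a local ring need not be finitely generated, and Anick showed that its Hilbert series, the Poincar\'e series of the ring, need not be rational. We prove that finite generation does not imply rationality. Over any field of characteristic zero we give explicit commutative Artinian rings with transcendental Poincar\'e series whose Yoneda algebras are generated in degrees one and two, finitely presented, and even of type $\mathrm{FP}_\infty$. The rings can be chosen Gorenstein. The proof uses the bar construction to reduce the problem to the homology of a loop superalgebra, which is controlled by a Casimir operator.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the relationship between two finiteness properties of the minimal resolution of the residue field of a local ring $(R,\m,k)$. One is rationality of the Poincar\'e series
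\[
P_R(t)=\sum_{i\geq0}\dim_k\Ext^i_R(k,k)\,t^i,
\]
and the other is finite generation of the Yoneda algebra $\Ext_R(k,k)$. Serre and Kaplansky asked whether the first always holds, and Levin \cite{Lev74} raised the same question about the second. Roos \cite{Roo79} found a ring whose Yoneda algebra is not finitely generated although its Poincar\'e series is rational. Rings with irrational series were then found by Anick \cite{Ani82} and by L\"ofwall and Roos \cite{LR80}, and Gorenstein ones by B\o gvad \cite{Bog83}.

This leaves the question of whether a finitely generated Yoneda algebra forces a rational Poincar\'e series. For a standard graded ring whose Yoneda algebra is generated in degree one the answer is yes, since the ring is then Koszul. The next case is that of generation in degrees one and two, which is the $\mathcal K_2$ property of Cassidy and Shelton \cite{CS08}. Its familiar commutative examples, such as complete intersections and compressed Gorenstein rings of even socle degree, do have rational series; see \cite{Avr98,HS17,RS14}. We have not found the question answered in the literature, for $\mathcal K_2$ rings or in general. We show that the answer is no, even if one also requires finitely many relations and finitely many syzygies at every later step. The following is a special case of Theorem~\ref{thm:main}.

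\begin{introthm}\label{intro:main}
Let $k$ be a field of characteristic zero, let $a=640$ and $b=64$, and let $X$ and $Y$ be matrices of indeterminates of sizes $a\times b$ and $b\times a$. Let $R$ be the quotient of $k[X,Y]$ by the entries of $XY$ and $YX$ and by all cubic forms. Then
\begin{enumerate}
\item $\Ext_R(k,k)$ is generated in degrees one and two, subject to finitely many relations, each quadratic in the generators;
\item $\Ext_R(k,k)$ is of type $\mathrm{FP}_\infty$;
\item $P_R(t)$ is transcendental over $\Q(t)$.
\end{enumerate}
\end{introthm}

We give a closed formula for the series. We have not tried to minimize $a$ and $b$. In the second part of the paper we show that the Gorenstein condition does not change the answer; this follows from Theorem~\ref{thm:gorenstein}.

\begin{introthm}\label{intro:gorenstein}
Over every field of characteristic zero there is a standard graded Artinian Gorenstein ring of socle degree three with properties \textup{(1)}, \textup{(2)} and \textup{(3)} of Theorem~\ref{intro:main}.
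\end{introthm}

In both theorems one can arrange that the Yoneda algebra, regraded so that its generators have degree one, is Koszul for any prescribed finite number of steps. This is best possible, because being Koszul at every step does imply rationality; see Remark~\ref{rmk:sharp}. Corollary~\ref{cor:loops} gives the corresponding example for loop spaces. Characteristic zero is essential to our proof, and we do not settle the question in positive characteristic.

Two lines of earlier work enter the construction. The first is the description by L\"ofwall \cite{Lof86} and Roos \cite{Roo79,Roo08} of the Yoneda algebra of a ring with $\m^3=0$ in terms of the quadratic dual algebra. The closest earlier examples we know of come from this line: L\"ofwall and Roos \cite{LR97} obtained an irrational series from a quadratic Lie superalgebra whose graded pieces have periodic dimensions. To control the generators and relations of the Yoneda algebra, one needs to know the higher homology of such a Lie superalgebra as well. For this we use the second line, the Casimir operator method of Kostant \cite{Kos61}, Casselman and Osborne \cite{CO75}, and Garland and Lepowsky \cite{GL76}. We apply it to the loop superalgebra of $\mathfrak{sl}(a|b)$ twisted by parity. The twist makes the associated ring commutative, and taking $a\gg b\gg0$ makes the homology linear in any desired range.

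Section~\ref{sec:background} recalls the finiteness conditions and derives the facts we need about rings with $\m^3=0$ from the bar construction. Section~\ref{sec:prelim} treats the homology of the loop superalgebra. The rings of Theorem~\ref{intro:main} are studied in Section~\ref{sec:main}, and their Gorenstein extensions in Section~\ref{sec:gorenstein}.

\section{Background}\label{sec:background}

\begin{chunk}
Throughout, $k$ is a field of characteristic zero, unadorned tensor products are over $k$, and $(-)^*$ is the graded $k$-dual. The Hilbert series of a graded vector space $M$ is written $H_M(t)$.

Let $R$ be a standard graded commutative $k$-algebra. Its Yoneda algebra $E=\Ext_R(k,k)$ is bigraded, and $E^{i,n}$ denotes the part of cohomological degree $i$ and internal degree $n$. We set
\[
P_R(t,q)=\sum_{i,n}\dim_kE^{i,n}\,t^iq^n,
\]
so that $P_R(t)=P_R(t,1)$. With its cohomological grading, $E$ is a connected graded Hopf algebra, functorially in $R$; see \cite{GuL69}.
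\end{chunk}

\begin{definition}\label{dfn:linear}
A connected graded $k$-algebra $A$ is of \emph{type $\mathrm{FP}_\infty$} if $\Tor^A_j(k,k)$ is finite dimensional for every $j$. As $\Tor_1^A(k,k)$ and $\Tor_2^A(k,k)$ are the spaces of minimal generators and minimal relations of $A$, such an algebra is finitely presented; see \cite[Chapter 1]{PP05}.

For $\ell\geq1$, we say that a Yoneda algebra $E$ is \emph{$\ell$-linear} if $\Tor_j^E(k,k)$ is concentrated in bidegrees $(j,j)$ and $(j+1,j+2)$ for $1\leq j\leq\ell$.

To explain the name, give $E^{i,n}$ the \emph{weight} $2i-n$. Both of the bidegrees above have weight $j$. If $E$ is $1$-linear, then it is generated by $E^{1,1}$ and $E^{2,3}$, which have weight one; in particular, $R$ is $\mathcal K_2$. If $E$ is $2$-linear, then its minimal relations have weight two, so they are quadratic in these generators.
\end{definition}

\begin{chunk}\label{chu:bar}
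For the rest of this section, assume that $R=k\oplus R_1\oplus R_2$. Set $V=R_1^*$ and $W=R_2^*$. The dual of multiplication identifies $W$ with a space of symmetric tensors in $V\otimes V$, and we write an element $w\in W$ as $\sum w'\otimes w''$. The \emph{quadratic dual} of $R$ is the algebra
\[
A=T(V)/(W).
\]
The minimal resolution of $k$ as a left $A$-module begins with the exact sequence
\begin{equation}\label{eq:start}
0\to K\to A\otimes W\xra{\ \partial\ }A\otimes V\to A\to k\to0,
\end{equation}
where $\partial(f\otimes w)=\sum fw'\otimes w''$ and $K=\ker\partial$. Hence
\begin{equation}\label{eq:K}
\Tor^A_{j-1}(k,K)\cong\Tor^A_{j+2}(k,k)\ \text{ for }j\geq1,
\qquad H_K(t)=H_A(t)H_R(-t)-1.
\end{equation}

The dual of the normalized bar construction of $R$ is the differential graded (dg) algebra
\[
D=T(V\oplus W),\qquad d(V)=0,\qquad d(w)=-\sum w'w'',
\]
where $V$ has bidegree $(1,1)$ and $W$ has bidegree $(1,2)$. Its cohomology algebra is $E$, and $A$ is the diagonal subalgebra $\bigoplus_iE^{i,i}$. Likewise, for a graded $R$-module $M$ of finite length, the bar resolution of $M$ identifies $\Ext_R(M,k)$ with the cohomology of a dg left $D$-module $D\otimes M^*$. See \cite[Chapter 1]{PP05} for these facts.
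\end{chunk}

The next result is due to L\"ofwall and Roos; see \cite{Lof86}, \cite{Roo79}, and, for quotients of exterior algebras, \cite[Section 2]{Roo08}. We include a proof because we need to keep track of the bidegrees.

\begin{proposition}\label{prop:cubezero}
In the setting of \ref{chu:bar}, the following hold.
\begin{enumerate}
\item $E$ is free as a right $A$-module.
\item For each $j\geq1$ there is an exact sequence of bigraded vector spaces
\[
\Tor_j^A(k,k)\to\Tor_j^E(k,k)\to\Tor^A_{j+2}(k,k),
\]
where elements of degree $n$ have bidegree $(n,n)$ in the first term and bidegree $(n-1,n)$ in the last.
\item There is an equality
\[
\frac1{P_R(t,q)}=\frac{1+t^{-1}}{H_A(tq)}-t^{-1}H_R(-tq).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Sorting the nonempty words of $D$ by their last letter gives an exact sequence of dg left $D$-modules
\[
0\to D\otimes V\to D_+\to D\otimes W\to0.
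\]
In cohomology this gives an exact sequence
\[
E\otimes W\xra{\ \delta\ }E\otimes V\xra{\ \mu\ }E_+\to E\otimes W\xra{\ \delta\ }E\otimes V.
\]
Here $\mu$ is multiplication, and $\delta$ agrees with $E\otimes_A\partial$ up to a sign depending only on the degree. By \eqref{eq:start}, the cokernel of $\delta$ is $E\otimes_AA_+$. Thus the multiplication map $E\otimes_AA_+\to E$ is injective, which means that $\Tor_1^A(E,k)=0$. Since $E$ is nonnegatively graded, this proves (1).

By (1), the kernel of $\delta$ is $E\otimes_AK$. The cokernel of $\mu$ is $E_+/EA_+$, so we obtain an exact sequence of bigraded left $E$-modules
\begin{equation}\label{eq:selfsimilar}
0\to E\otimes_AK\to E\otimes_Ak\to k\to0.
\end{equation}
An element of $K\subseteq A\otimes W$ of degree $n$ has bidegree $(n-1,n)$ here. Again by (1), one has $\Tor^E(k,E\otimes_A-)\cong\Tor^A(k,-)$. Part (2) now follows from the long exact sequence of \eqref{eq:selfsimilar} together with \eqref{eq:K}. Finally, taking Hilbert series in \eqref{eq:selfsimilar} gives
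\[
\frac{P_R(t,q)}{H_A(tq)}\bigl(1-t^{-1}H_K(tq)\bigr)=1,
\]
and (3) follows from the formula for $H_K$ in \eqref{eq:K}.
\end{proof}

\section{Preliminaries: a loop superalgebra}\label{sec:prelim}

In view of Proposition~\ref{prop:cubezero}, we need a quadratic algebra $A$ with symmetric relations and transcendental Hilbert series, over which $k$ has a resolution that is finitely generated at every step and linear for the first few steps. In this section we construct $A$ as an enveloping algebra. We use the Poincar\'e--Birkhoff--Witt (PBW) theorem and the Chevalley--Eilenberg resolution for Lie superalgebras; see \cite[Chapter 1]{Fuk86} and \cite{Mus12}.

\begin{chunk}\label{chu:loop}
Fix integers $a>b\geq1$ and set $\kappa=a-b$. Let $\g=\mathfrak{sl}(a|b)=\g_0\oplus\g_1$. Thus $\g_0$ consists of the block diagonal matrices whose two blocks, of sizes $a$ and $b$, have equal traces, and $\g_1$ consists of the matrices
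\[
\begin{pmatrix}0&X\\Y&0\end{pmatrix}
\]
with $X$ of size $a\times b$ and $Y$ of size $b\times a$. The bracket is the supercommutator. We read the subscript of $\g_i$ modulo $2$.

The \emph{twisted loop superalgebra} and its positive part are
\[
L=\bigoplus_{i\in\Z}\g_i\otimes z^i\qquad\text{and}\qquad G=\bigoplus_{i\geq1}\g_i\otimes z^i.
\]
For $x\in\g_i$ we write $x(i)=x\otimes z^i$. This element has degree $i$, and the bracket is $[x(i),y(j)]=[x,y](i+j)$. In all graded modules below, the parity of an element is that of its degree.

Bracketing matrix units shows that $[\g_1,\g_1]=\g_0$ and $[\g_1,\g_0]=\g_1$. Hence $G$ is generated by $G_1$. By the PBW theorem, its enveloping algebra has Hilbert series
\begin{equation}\label{eq:product}
\Phi(t)=H_{U(G)}(t)=\prod_{i\geq1}\frac{(1+t^{2i-1})^{2ab}}{(1-t^{2i})^{a^2+b^2-1}}.
\end{equation}
\end{chunk}

\begin{lemma}\label{lem:transcendental}
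The series $\Phi(t)$ is transcendental over $\Q(t)$.
\end{lemma}

\begin{proof}
The product converges for $|t|<1$. If $\Phi$ were algebraic, then bounding a root of a monic polynomial over $\Q(t)$ in terms of its coefficients would give $\Phi(t)=O((1-t)^{-N})$ as $t\to1^-$, for some $N$. This is impossible, as $\Phi(t)\geq\prod_{i=1}^{N+1}(1-t^{2i})^{-1}$ for $0<t<1$.
\end{proof}

\begin{chunk}\label{chu:casimir}
Let $e_{pq}$ denote the matrix units and $I$ the identity matrix. Set $|q|=0$ for $q\leq a$ and $|q|=1$ for $q>a$. The Casimir tensor of $\g$ for the supertrace form is
\[
C=\sum_{p,q}(-1)^{|q|}e_{pq}\otimes e_{qp}-\kappa^{-1}I\otimes I\ \in\ \g\otimes\g.
\]
Write $C=C_0+C_1$ with $C_i\in\g_i\otimes\g_i$, again reading subscripts modulo $2$. We use the notation $C_i=\sum_{C_i}u\otimes u'$ with $u,u'\in\g_i$. The tensor $C_0$ is symmetric, and $C$ is $\g$-invariant. Comparing components in $\g_i\otimes\g_{i-1}$, invariance under an element $x\in\g_1$ says that
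\begin{equation}\label{eq:invariance}
\sum_{C_{i-1}}[x,u]\otimes u'+(-1)^i\sum_{C_i}u\otimes[x,u']=0\qquad\text{for all }i\in\Z.
\end{equation}

Set $\Gamma=\sum_{C_0}uu'\in U(\g_0)$. The action of $\g_0$ on $\g^{\otimes j}$ extends to $\gl_a\oplus\gl_b$, with $I$ acting as zero. Therefore $\Gamma$ acts on $\g^{\otimes j}$ as $\Gamma_a-\Gamma_b$, where $\Gamma_a$ and $\Gamma_b$ are the usual Casimir elements $\sum e_{pq}e_{qp}$ of $\gl_a$ and $\gl_b$. Recall that $\Gamma_a$ acts on the irreducible representation of highest weight $\lambda\in\Z^a$ by the scalar
\begin{equation}\label{eq:eigenvalue}
\sum_{i=1}^a\lambda_i(\lambda_i+a+1-2i).
\end{equation}
This equals $a$ for the standard representation and for its dual. It follows that $\Gamma$ acts on $\g_1$ by the scalar $\kappa$.
\end{chunk}

The following is the analogue for $G$ of the basic identity in \cite{GL76}. The operator in the proof is the Casimir, or Sugawara, operator at level zero, and the way it is used goes back to \cite{CO75}.

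\begin{lemma}\label{lem:casimir}
For all $j$ and $n$, the element $\Gamma$ acts on $\Tor_j^{U(G)}(k,k)_n$ by the scalar $\kappa n$.
\end{lemma}

\begin{proof}
Let $M$ be a graded $L$-module with $M_n=0$ for $n\ll0$. For $i\geq0$ set $Q_i=\sum_{C_i}u(i)u'(-i)$. Each element of $M$ is killed by all but finitely many $Q_i$, so
\[
Q=Q_0+2\sum_{i\geq1}Q_i
\]
is an operator of degree zero on $M$. Note that $Q_0=\Gamma$.

First we compute the commutator of $Q$ with $x(1)$, for $x\in\g_1$. Set
\[
Z_i=\sum_{C_i}[x,u](i+1)\,u'(-i)\qquad\text{for }i\geq-1.
\]
The Leibniz rule and \eqref{eq:invariance} give
\[
[x(1),Q_i]=Z_i+(-1)^i\sum_{C_i}u(i)\,[x,u'](1-i)=Z_i-Z_{i-1}.
\]
Each element of $M$ is also killed by all but finitely many $Z_i$, so the sum over $i$ telescopes:
\[
[x(1),Q]=(Z_0-Z_{-1})-2Z_0=-(Z_0+Z_{-1}).
\]
By \eqref{eq:invariance} with $i=0$ and the symmetry of $C_0$, we have $Z_{-1}=-\sum_{C_0}u'(0)\,[x,u](1)$. Hence
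\[
Z_0+Z_{-1}=\sum_{C_0}\bigl[[x,u],u'\bigr](1)=(\Gamma x)(1)=\kappa\,x(1).
\]
Thus $[Q,x(1)]=\kappa\,x(1)$. Let $\Theta_M$ be the operator that acts on $M_n$ as $Q-\kappa n$. We have shown that $\Theta_M$ commutes with $G_1$, and so it is $U(G)$-linear. By construction, these operators also commute with all degree-preserving homomorphisms of $L$-modules.

Next we choose a resolution. The module $M$ is a quotient of the induced module $U(L)\otimes_{U(L_{\leq0})}M$. By the PBW theorem, the latter is isomorphic to $U(G)\otimes M$ as a graded $U(G)$-module, so it is free over $U(G)$ and bounded below. Iterating, we obtain a resolution $F$ of the trivial module $k$ by graded $L$-modules that are bounded below and free over $U(G)$. Now $\Theta_F$ is a $U(G)$-linear chain map lifting $\Theta_k=0$. It is therefore null-homotopic over $U(G)$, and it induces zero on the homology of $F/GF$. For $i\geq1$ the image of $Q_i$ lies in $GF$, so $\Theta_F$ acts on $(F/GF)_n$ as $\Gamma-\kappa n$.

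Finally, the $\g_0$-action on $\operatorname{H}_j(F/GF)=\Tor_j^{U(G)}(k,k)$ is the usual one. Indeed, $F$ and the Chevalley--Eilenberg resolution are both resolutions of $k$ by $L_{\geq0}$-modules that are free over $U(G)$. Hence both compute the derived functors of $M\mapsto M/GM$, viewed as a functor from graded $L_{\geq0}$-modules to graded $\g_0$-modules.
\end{proof}

To use this identity, we estimate the eigenvalues of $\Gamma$ independently of $n$.

\begin{lemma}\label{lem:eigenvalues}
For $j\geq1$, every eigenvalue of $\Gamma$ on $\g^{\otimes j}$ has the form $as-bs'+c$, where $s$, $s'$ and $c$ are integers with
\[
s,s'\geq0,\qquad s+s'\leq2j,\qquad |c|<4j^2.
\]
\end{lemma}

\begin{proof}
The space $\g^{\otimes j}$ is a direct sum of irreducible rational representations of $\mathrm{GL}_a\times\mathrm{GL}_b$. Let $(\lambda,\lambda')\in\Z^a\times\Z^b$ be the highest weight of one of them, and set $s=\sum|\lambda_i|$ and $s'=\sum|\lambda'_i|$. Each weight of $\g$ is a difference of two coordinate vectors, so $s+s'\leq2j$.

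Write $\lambda=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1)$ for partitions $\alpha$ and $\beta$. Then \eqref{eq:eigenvalue} equals $as+c(\alpha)+c(\beta)$, where
\[
c(\alpha)=\sum_i\alpha_i(\alpha_i+1-2i).
\]
This is twice the sum of the contents of the boxes of $\alpha$. When a Young diagram is built one box at a time, the $r$th box has content at most $r-1$ in absolute value. Hence $|c(\alpha)|\leq|\alpha|(|\alpha|-1)$. The same applies to $\lambda'$, with partitions $\alpha'$ and $\beta'$. The eigenvalue of $\Gamma_a-\Gamma_b$ is therefore $as-bs'+c$ with
\[
c=c(\alpha)+c(\beta)-c(\alpha')-c(\beta').
\]
The four partitions have at most $2j$ boxes in total, so $|c|\leq2j(2j-1)$.
\end{proof}

\begin{proposition}\label{prop:homology}
The algebra $U(G)$ is of type $\mathrm{FP}_\infty$. If $J\geq1$ is an integer with
\[
b\geq4J^2\qquad\text{and}\qquad a\geq(2J+2)b,
\]
then $\Tor_j^{U(G)}(k,k)$ is concentrated in degree $j$ for $1\leq j\leq J$.
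\end{proposition}

\begin{proof}
Let $j\geq1$. By the Chevalley--Eilenberg resolution, $\Tor_j^{U(G)}(k,k)_n$ is a subquotient of the $\g_0$-module $(G^{\otimes j})_n$. This module is zero for $n<j$, and in general it is a finite direct sum of summands of $\g^{\otimes j}$. So if $\Tor_j^{U(G)}(k,k)_n\neq0$, then $n\geq j$, and $\kappa n$ is an eigenvalue of $\Gamma$ on $\g^{\otimes j}$ by Lemma~\ref{lem:casimir}. Since $\kappa\neq0$ and $k$ has characteristic zero, this happens for only finitely many $n$. This proves the first assertion.

Now let $j\leq J$, and let $n$ be such a degree. By Lemma~\ref{lem:eigenvalues} we have $(a-b)n=as-bs'+c$, that is,
\[
(a-b)(n-s)=b(s-s')+c.
\]
Here $|c|<b$ and $|s-s'|\leq2J$, so the right side has absolute value less than $(2J+1)b\leq a-b$. This forces $n=s$. Then $b(s-s')=-c$, which forces $s=s'$. Hence $2n=s+s'\leq2j$, and so $n=j$.
\end{proof}

\begin{example}
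Some condition on $a$ and $b$ is needed for the second assertion. For $(a,b)=(2,1)$, the entries of $XY$ and $YX$ generate the monomial ideal $(x_1,x_2)(y_1,y_2)$, which defines a Koszul ring. If $U(G)$ were quadratic, the proof of Lemma~\ref{lem:dual} below would identify it with the Koszul dual of this ring. Its Hilbert series would then be rational, contrary to Lemma~\ref{lem:transcendental}.
\end{example}

\section{Cube-zero case}\label{sec:main}

We now pass from the Lie superalgebra to a commutative ring and prove Theorem~\ref{intro:main}.

\begin{chunk}\label{chu:setup}
Fix an integer $\ell\geq1$ and integers $a$ and $b$ with
\[
b\geq4(\ell+2)^2\qquad\text{and}\qquad a\geq(2\ell+6)b.
\]
These are the hypotheses of Proposition~\ref{prop:homology} for $J=\ell+2$. Let $X$ and $Y$ be matrices of indeterminates of sizes $a\times b$ and $b\times a$. Let $\mathfrak a\subseteq k[X,Y]$ be the ideal generated by the entries of $XY$ and $YX$, let $\mathfrak n$ be the ideal generated by the variables, and set
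\[
R=k[X,Y]/(\mathfrak a+\mathfrak n^3).
\]
We use the notation $V$, $W$, $A$ and $E$ of \ref{chu:bar} for this ring. The variables are the coordinate functions on $\g_1$, so that $V=\g_1=G_1$.
\end{chunk}

\begin{lemma}\label{lem:dual}
The quadratic dual $A$ of $R$ is isomorphic to $U(G)$, and $H_R(t)=1+h_1t+h_2t^2$ with
\[
h_1=2ab\qquad\text{and}\qquad h_2=\binom{2ab+1}{2}-(a^2+b^2-1).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:homology} for $j=1,2$, the algebra $U(G)$ is generated by $V$, and its ideal of relations is generated by the kernel of the multiplication map $V\otimes V\to U(G)_2$. By the PBW theorem, the alternating tensors map isomorphically onto a complement of $G_2$ in $U(G)_2$. A symmetric tensor $x\otimes y+y\otimes x$ maps to $[x,y]\in G_2$. So the kernel consists of the symmetric tensors killed by the bracket.

On the other hand,
\[
x=\begin{pmatrix}0&X\\Y&0\end{pmatrix}\qquad\text{gives}\qquad\tfrac12[x,x]=\begin{pmatrix}XY&0\\0&YX\end{pmatrix}.
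\]
Thus $\mathfrak a_2$ is the space of quadratic forms $x\mapsto\xi([x,x])$ with $\xi\in\g_0^*$. Its annihilator $W=R_2^*$ is again the space of symmetric tensors killed by the bracket. Hence $A\cong U(G)$. Since $[\g_1,\g_1]=\g_0$, we also get $\dim_k\mathfrak a_2=\dim_k\g_0=a^2+b^2-1$.
\end{proof}

Theorem~\ref{intro:main} is the case $\ell=2$ of the following result.

\begin{theorem}\label{thm:main}
Let $R$ be as in \ref{chu:setup}. Then $\Ext_R(k,k)$ is $\ell$-linear and of type $\mathrm{FP}_\infty$. The Poincar\'e series of $R$ is transcendental over $\Q(t)$ and is given by
\[
\frac1{P_R(t)}=\frac{1+t}{t}\prod_{i\geq1}\frac{(1-t^{2i})^{a^2+b^2-1}}{(1+t^{2i-1})^{2ab}}-\frac{1-h_1t+h_2t^2}{t}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dual} and Proposition~\ref{prop:homology}, the outer terms of the sequence in Proposition~\ref{prop:cubezero}(2) are finite dimensional for every $j$. Hence $E$ is of type $\mathrm{FP}_\infty$. If $j\leq\ell$, then $j+2\leq J$, so these two terms are concentrated in bidegrees $(j,j)$ and $(j+1,j+2)$, respectively. Hence $E$ is $\ell$-linear.

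The formula follows from Proposition~\ref{prop:cubezero}(3) with $q=1$ and from \eqref{eq:product}. It shows that $\Phi(t)$ lies in the field $\Q(t,P_R(t))$, so $P_R(t)$ is transcendental by Lemma~\ref{lem:transcendental}.
\end{proof}

The passage from rings with $\m^3=0$ to four-dimensional complexes, due to Roos \cite{Roo79}, yields the topological counterpart.

\begin{corollary}\label{cor:loops}
There is a finite simply connected CW complex $\mathcal X$ of dimension four such that the algebra $\operatorname{H}_*(\Omega\mathcal X;\Q)$ is of type $\mathrm{FP}_\infty$, and in particular finitely presented, while its Hilbert series is transcendental.
\end{corollary}

\begin{proof}
Take $k=\Q$ in \ref{chu:setup}, and let $\mathcal Y$ be a wedge of $h_1$ two-spheres. Then $\operatorname{H}_*(\Omega\mathcal Y;\Q)=T(V)$, and the Hurewicz map identifies $\pi_3(\mathcal Y)\otimes\Q$ with the symmetric tensors in $V\otimes V$. Form $\mathcal X$ by attaching four-cells along classes that give a basis of $W$. By the theorem of Adams and Hilton \cite{AH56}, the algebra $\operatorname{H}_*(\Omega\mathcal X;\Q)$ is the homology of the dg algebra $D$ of \ref{chu:bar}, regraded so that $V$ has degree $1$ and $W$ has degree $3$. It is therefore the algebra $E$, with $E^{i,n}$ placed in degree $2n-i$. Its Hilbert series is $P_R(t^{-1},t^2)$, whose reciprocal is $(1+t)/\Phi(t)-tH_R(-t)$ by Proposition~\ref{prop:cubezero}(3). Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:transcendental}.
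\end{proof}

\section{Gorenstein case}\label{sec:gorenstein}

As in \cite{Bog83}, we obtain a Gorenstein ring as the trivial extension of $R$ by its canonical module. Trivial extensions can destroy finite generation of the Yoneda algebra, so the main task is to show that this one does not. We keep the notation of \ref{chu:setup} and identify $A$ with $U(G)$.

\begin{chunk}\label{chu:gorenstein}
Let $\omega=R^*(-3)$ be the canonical module of $R$, graded so that $\omega_n=(R_{3-n})^*$, and set
\[
S=R\ltimes\omega.
\]
This is a graded Artinian Gorenstein ring \cite[Theorem 3.3.6]{BH93}, with Hilbert series
\[
H_S(t)=1+(h_1+h_2)t+(h_1+h_2)t^2+t^3.
\]
Let $v_1,\dots,v_{h_1}$ be a basis of $V$, and let $x_1,\dots,x_{h_1}$ be the dual basis of $R_1$.
\end{chunk}

\begin{lemma}\label{lem:depth}
The sequence of left $A$-modules
\begin{equation}\label{eq:dual}
0\to A\otimes R_0\to A\otimes R_1\to A\otimes R_2,
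\end{equation}
with maps $f\otimes r\mapsto\sum_ifv_i\otimes x_ir$, is exact.
\end{lemma}

\begin{proof}
The sequence is obtained by applying $\Hom_A(-,A)$ to the beginning $W\otimes A\to V\otimes A\to A$ of the minimal resolution of $k$ as a right $A$-module. We must therefore show that $\Ext^0_A(k,A)=\Ext_A^1(k,A)=0$ for right modules.

Choose two linearly independent diagonal matrices in $\g_0$, and let $y_1,y_2$ be the corresponding elements of $G_2$. They commute. By the PBW theorem, they generate a polynomial ring $B=k[y_1,y_2]$ over which $A$ is a free right module. In particular, right multiplication by $y_1$ is injective, and so $\Hom_A(k,A)=0$.

For $\Ext^1$, it suffices to show that each homogeneous right $A$-linear map $\varphi\colon A_+\to A$ is left multiplication by an element of $A$. We have $\varphi(y_1)y_2=\varphi(y_2)y_1$, and $y_1,y_2$ is a regular sequence on the free $B$-module $A$. Hence there is an $f\in A$ with $\varphi(y_i)=fy_i$ for $i=1,2$. After subtracting left multiplication by $f$, we may assume that $\varphi(y_1)=\varphi(y_2)=0$. Then for $g\in G$,
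\[
\varphi(g)y_i=\varphi([g,y_i]+y_ig)=\varphi([g,y_i]).
\]
So $\varphi(G)$ is a graded right $B$-submodule of $A$. Its Hilbert function is bounded, because that of $G$ is. A nonzero graded submodule of a free $B$-module contains a shifted copy of $B$, whose Hilbert function is unbounded. Therefore $\varphi(G)=0$. Since $A_+=GA$, we conclude that $\varphi=0$.
\end{proof}

\begin{lemma}\label{lem:canonical}
The left $E$-module $N=\Ext_R(\omega,k)$ has a free resolution
\[
0\to E\otimes R_0\to E\otimes R_1\to E\otimes R_2\to N\to0,
\]
in which the $j$th free module $E\otimes R_{2-j}$ is generated in bidegree $(j,j+1)$. In particular, $\omega$ is generated in degree one, and $S$ is standard graded.
\end{lemma}

\begin{proof}
By \ref{chu:bar}, $N$ is the cohomology of $D\otimes\omega^*=D\otimes R$, where $R_p$ has bidegree $(0,3-p)$. Up to signs, the differential is the sum of three maps: the map $d\otimes1$, the map $f\otimes r\mapsto\sum_ifv_i\otimes x_ir$, and a map $D\otimes R_0\to D\otimes R_2$ coming from the action of $R_2$ on $\omega$.

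Filter by the dg submodules $D\otimes R_{\geq p}$. Up to signs, the first page of the resulting spectral sequence is obtained by applying $E\otimes_A-$ to \eqref{eq:dual}. By Lemma~\ref{lem:depth} and Proposition~\ref{prop:cubezero}(1), the second page is concentrated at $p=2$. Hence the inclusion of $D\otimes R_2$ induces an $E$-linear isomorphism from the cokernel of $E\otimes R_1\to E\otimes R_2$ onto $N$. This gives the resolution. The generators $R_2$ have bidegree $(0,1)$, and the entries of the maps lie in $V=E^{1,1}$, which gives the stated bidegrees. Finally, $\Hom_R(\omega,k)$ is concentrated in internal degree one, so $\omega$ is generated in that degree.
\end{proof}

The following establishes Theorem~\ref{intro:gorenstein}, upon taking $\ell=2$. The formula in it is an instance of Gulliksen's formula for trivial extensions \cite{Gul72}.

\begin{theorem}\label{thm:gorenstein}
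Let $S$ be as in \ref{chu:gorenstein}. Then $\Ext_S(k,k)$ is $\ell$-linear and of type $\mathrm{FP}_\infty$. The Poincar\'e series of $S$ is transcendental over $\Q(t)$ and is given by
\[
\frac1{P_S(t)}=\frac1{P_R(t)}-t(h_2-h_1t+t^2).
\]
\end{theorem}

\begin{proof}
Set $E'=\Ext_S(k,k)$. The projection $S\to R$ has a section, so it induces an injective map of connected graded Hopf algebras $E\to E'$. A connected graded Hopf algebra is free over each Hopf subalgebra \cite[Theorem 4.4]{MM65}, so $E'$ is a free right $E$-module.

For each graded $R$-module $M$ of finite length, restriction of scalars gives a natural $E'$-linear map
\[
E'\otimes_E\Ext_R(M,k)\to\Ext_S(M,k).
\]
It is bijective for $M=k$. As $E'$ is flat over $E$, the five lemma and induction on length show that it is bijective for every such $M$; compare \cite{Lev80}. Now the exact sequence $0\to\omega\to S\to R\to0$ identifies $\Ext_S^{\geq1}(R,k)$ with $\Ext_S(\omega,k)$, with cohomological degrees raised by one. Taking $M=R$ and $M=\omega$, we obtain an exact sequence of left $E'$-modules
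\begin{equation}\label{eq:trivial}
0\to E'\otimes_EN'\to E'\otimes_Ek\to k\to0,
\end{equation}
where $N'$ is $N$ with cohomological degrees raised by one. For $j\geq1$ this yields an exact sequence
\[
\Tor_j^E(k,k)\to\Tor_j^{E'}(k,k)\to\Tor_{j-1}^E(k,N').
\]
By Lemma~\ref{lem:canonical}, the last term is finite dimensional and concentrated in bidegree $(j,j)$. Together with Theorem~\ref{thm:main}, this shows that $E'$ is $\ell$-linear and of type $\mathrm{FP}_\infty$.

By Lemma~\ref{lem:canonical} again, $N'$ has Hilbert series $t(h_2-h_1t+t^2)P_R(t)$ for the cohomological grading. Taking Hilbert series in \eqref{eq:trivial} gives
\[
\frac{P_S(t)}{P_R(t)}=1+t(h_2-h_1t+t^2)P_S(t),
\]
which is the stated formula. Since $P_R(t)$ is transcendental, so is $P_S(t)$.
\end{proof}

\begin{remark}\label{rmk:sharp}
In Theorems~\ref{thm:main} and~\ref{thm:gorenstein} the ring depends on $\ell$, and this cannot be avoided. Suppose that the Yoneda algebra $E$ of a standard graded commutative ring is $\ell$-linear for every $\ell$. Graded by weight, $E$ is then a finitely generated Koszul algebra, so $\Ext_E(k,k)$ is generated by the finite dimensional space $\Ext_E^1(k,k)$; see \cite[Chapter 2]{PP05}. As $E$ is a graded Hopf algebra, homogeneous elements of $\Ext_E(k,k)$ commute up to sign. So this algebra is a finite module over the central subalgebra generated by the squares of its generators. Hence the series
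\[
h(s,t)=\sum_{j,i}\dim_k\Ext_E^j(k,k)_i\,s^jt^i,
\]
where $i$ comes from the cohomological grading of $E$, is rational, with denominator a product of factors $1-s^2t^2$ and $1-s^2t^4$. Taking Euler characteristics in the minimal resolution of $k$ over $E$ shows that the Poincar\'e series of the ring is $1/h(-1,t)$, which is rational.
\end{remark}

\end{document}
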